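\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bb}{\mathbb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\title[Lipschitz inertial forms for the LLBar equation]{Lipschitz inertial forms for the Landau--Lifshitz--Baryakhtar equation and other non-self-adjoint parabolic equations}
\author{Claude}
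\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the long-time dynamics of the Landau--Lifshitz--Baryakhtar (LLBar) equation, with precession of any strength and on any smooth bounded domain, to a finite system of ordinary differential equations with a Lipschitz vector field. Every solution is tracked, at an exponential rate which can be prescribed, by a solution lying on a Lipschitz graph over finitely many Fourier modes. In the absence of currents, this holds for all values of the parameters when $d\le2$, and for an open and dense set of applied fields when $d=3$. For such fields it persists under weak spin torques. No spectral gap is assumed. The main step is a unique continuation theorem at $t=\infty$ for non-self-adjoint parabolic equations with time-analytic coefficients. For currents of any size, we also show that no non-stationary solution converges faster than every exponential, and that two distinct solutions cannot approach each other faster than $e^{-ct^3}$ for every $c$. The method applies to general semilinear parabolic equations with polynomial nonlinearities.
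\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The goal of this paper is to describe the long-time dynamics of the Landau--Lifshitz--Baryakhtar (LLBar) equation by finitely many ordinary differential equations with a Lipschitz right-hand side, on an arbitrary domain.

Let $\mathscr O\subset\bb R^d$, $d\le3$, be a smooth bounded domain with outer normal $n$. We look for $u(t,x)\in\bb R^m$, with $m=1$ or $3$, such that
\begin{subequations}\label{equ:llbar}
\begin{alignat}{2}
&\partial_tu=\sigma H-\varepsilon\Delta H-\gamma u\times H+\eta\,\cT(u)&&\qquad\text{in }(0,\infty)\times\mathscr O,\\
&H=\Delta u-W'(u)+\Phi_{\rm d}(u)+h&&\qquad\text{in }(0,\infty)\times\mathscr O,\\
&u(0)=u_0&&\qquad\text{in }\mathscr O,\\
&\partial_nu=\partial_nH=0&&\qquad\text{on }(0,\infty)\times\partial\mathscr O.
\end{alignat}
\end{subequations}
Here $\sigma,\varepsilon>0$ and $\gamma,\eta\in\bb R$. The quartic potential $W$, the demagnetising field $\Phi_{\rm d}$, the applied field $h$ and the current-driven term $\cT$ are specified in Section~\ref{subsec:assum}. For $m=3$, this is Baryakhtar's model of a ferromagnet at elevated temperature~\cite{Bar84}, and $\gamma u\times H$ is the precession. For $m=1$ and $\gamma=0$, it is the convective Cahn--Hilliard/Allen--Cahn (CH-AC) equation with a proliferation term.

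Well-posedness of the LLBar equation was established in~\cite{ST23}. Goldys, Soenjaya and Tran~\cite{GST24} constructed global and exponential attractors of finite fractal dimension, and proved convergence to equilibrium in the exchange-dominated case. Their stated motivation is the reduction of the equation to a finite-dimensional system. A bound on the dimension, however, only gives a reduced system with H\"older continuous vector field. Examples show that the dynamics on an attractor of finite dimension can be impossible to embed in any Lipschitz system~\cite{EKZ13,KZ18}. For this reason, Zelik~\cite{Zel23} proposes the existence of a Lipschitz reduced system, called an inertial form, as the dividing line between finite- and infinite-dimensional dynamics.

Lipschitz inertial forms are usually obtained from inertial manifolds~\cite{FST88,CFNT89,Zel14}. For \eqref{equ:llbar}, the classical construction requires arbitrarily large gaps in the spectrum of the Laplacian. These are available on an interval or a square, but not on a cube, and they are not known for general planar domains. Spatial averaging replaces them for scalar equations in boxes~\cite{MS88}, including the Cahn--Hilliard equation on the three-dimensional torus~\cite{KZ15}. The other results known to us for comparable equations concern one space dimension~\cite{Rom00,Kuk03,Kuk26}. We know of no such reduction for the LLBar equation on a general domain with $d\ge2$.

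The precession causes a specific difficulty. A Lipschitz reduction forbids two solutions on the attractor from approaching each other faster than exponentially. For self-adjoint problems, such decay is excluded by the monotonicity of a Dirichlet quotient, as in~\cite{FS84}. The precession adds a skew term of half the order of the equation, which does not decay along solutions. The Dirichlet quotient then only gives a doubly exponential lower bound~\cite{BT73}, and the resolvent of the linearisation need not be controlled by the distance to its spectrum.

We obtain the following results.
\begin{enumerate}[(i)]
\item For every $\Omega>0$, problem \eqref{equ:llbar} has a Lipschitz inertial form which tracks all solutions at the rate $e^{-\Omega t}$ (Theorem~\ref{the:main}). This holds on every domain and for all $\sigma,\varepsilon,\gamma$, when $d\le2$ and $\eta=0$, and also when $d\le3$, $h$ lies in an open and dense subset of $\bb L^2$, and $\eta$ is small.
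\item For all $\eta$ and $d\le3$, two distinct solutions which converge exponentially to the same stationary state approach each other at a finite rate, given by an eigenvalue of the linearisation. Any two distinct solutions satisfy $\limsup_{t\to\infty}t^{-3}\log\|u(t)-v(t)\|_{\bb H^1}>-\infty$ (Theorem~\ref{the:rates}).
\item Both statements are proved for general semilinear parabolic equations with polynomial nonlinearity (Theorems~\ref{the:decay} and~\ref{the:abstract}). They rest on a unique continuation theorem at infinity (Theorem~\ref{the:ucp}).
\end{enumerate}

The main new argument is the second case of Theorem~\ref{the:ucp}. A crude resolvent bound improves super-exponential decay to decay like $\exp(-t^{1+\kappa})$. Such decay is then excluded by a maximum principle in complex time, which uses that the coefficients are holomorphic in a sector and that the equation can be solved in almost imaginary directions. A compactness argument makes the resulting bound uniform, and Brouwer's theorem, applied with the adjoint equation, produces the tracking solutions.

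Several ingredients are borrowed. Weighted estimates from resolvent bounds on vertical lines go back to Lax~\cite{Lax56} and Agmon and Nirenberg~\cite{AN63}. The artificial gap in Lemma~\ref{lem:resolvent}, together with the determinant estimate, is the method of Markus and Matsaev~\cite{MM82}, and the combination of such bounds with the Phragm\'en--Lindel\"of principle is due to Keldysh~\cite{Kel71} in the autonomous case. Flowing out a finite-dimensional set of data is an idea of~\cite{CFNT89}. Romanov~\cite{Rom00} characterises Lipschitz reductions by the behaviour of differences of points on the attractor.

We also state what is not proved. The invariant set which carries our inertial form is a smooth manifold away from the attractor, but we do not claim that it is a manifold along the attractor. We give no bound on the number of modes. The reduction is left open for degenerate stationary states with slow convergence when $d=3$, for currents strong enough to create recurrent motion, and for $\varepsilon=0$.

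\section{Preliminaries}

\subsection{Notations}
We write $\bb L^p$ and $\bb H^k$ for the Lebesgue and Sobolev spaces of $\bb R^m$-valued functions on $\mathscr O$. The dual of $\bb H^1$ is $\bb H^{-1}$, and $\bb H^2_N$ is the domain of the Neumann Laplacian. The space of bounded operators from $X$ to $Y$ is $\cL(X,Y)$. Real spaces are complexified without change of notation. The \emph{direction} of a vector $w\ne0$ is $w/\|w\|$. The constants $c,C>0$ may change from line to line.

\subsection{Formulation of the problem and assumptions}\label{subsec:assum}
We make the following assumptions on \eqref{equ:llbar}. If $m=1$, then $\gamma=0$.
\begin{enumerate}
\item $W(u)=\frac{\kappa_2}4|u|^4-\frac{\kappa_1}2|u|^2+\frac{\lambda_2}4(\mathbf e\cdot u)^4-\frac{\lambda_1}2(\mathbf e\cdot u)^2$, where $\kappa_2>0$, $\lambda_2\ge0$, $\kappa_1,\lambda_1\in\bb R$ and $|\mathbf e|=1$.
\item $h\in\bb L^2$, and $\Phi_{\rm d}$ is a linear operator which is symmetric on $\bb L^2$ and bounded on $\bb L^2$ and on $\bb H^1$. The demagnetising field has these properties.
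\item $\cT(u)=\sum_ib_i(x,u)\partial_iu+b_0(x,u)$. The matrices $b_i$ are affine in $u$, the vector $b_0$ is a polynomial in $u$ of degree at most two, and all coefficients are bounded and measurable.
\end{enumerate}
The third assumption covers the convective and spin-torque terms of~\cite{GST24} and quadratic sources. In contrast to~\cite{GST24}, we impose the no-flux condition on the total field, including $\Phi_{\rm d}(u)$. The two formulations agree when $\Phi_{\rm d}=0$. With our choice, the energy
\[
E(u)=\int_{\mathscr O}\Big(\frac12|\nabla u|^2+W(u)-\frac12\Phi_{\rm d}(u)\cdot u-h\cdot u\Big)\,\mathrm dx,\qquad H=-E'(u),
\]
decreases when $\eta=0$.

Most of our analysis concerns the abstract equation
\begin{equation}\label{equ:abstract}
u'+Au=F(u)
\end{equation}
in a real Hilbert space $X$ with norm $\|\cdot\|$. The operator $A$ is self-adjoint and positive, with an orthonormal basis of eigenvectors $\phi_j$ and eigenvalues $a_1\le a_2\le\cdots$. We set $X^s=\mathrm D(A^s)$, with norm $\|\cdot\|_s$, and let $\Pi_n$ be the orthogonal projection onto $\operatorname{span}\{\phi_1,\dots,\phi_n\}$. We assume that there are $p>0$ and $0\le\beta\le\alpha<1$ such that
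\begin{equation}\label{equ:assum}
a_j\ge cj^p,\qquad F:X\to X^{-\alpha}\ \text{ and }\ F':X^{1-\alpha}\to\cL(X,X^{-\beta})\ \text{ are continuous polynomials.}
\end{equation}
The condition on $F'$ is automatic with $\beta=\alpha$. Solutions are understood in the mild sense.

\subsection{Auxiliary results}
Let $B$ be bounded and continuous with values in $\cL(X,X^{-\alpha})$, and let $U(t,s)$ be the evolution operator of
\begin{equation}\label{equ:linear}
w'+Aw=B(t)w.
\end{equation}
The following facts come from Duhamel's formula and the singular Gronwall lemma~\cite[Chapters 3 and 7]{Hen81}. We have $\|U(t,s)\|\le Ce^{C(t-s)}$, and $\|U(t,s)-e^{-(t-s)A}\|\le C(t-s)^{1-\alpha}$ for $t-s\le1$. For $t>s$, the operator $U(t,s)$ is compact, extends to a bounded map $X^{-\alpha}\to X$, and is norm-continuous in $t$, $s$ and $B$. Moreover, if $z(t)=U(T,T-t)^*z_0$, then for $t>0$,
\begin{equation}\label{equ:adjoint}
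A^\alpha z\ \text{ solves \eqref{equ:linear} with the coefficient }\ A^\alpha B(T-t)^*A^{-\alpha}\in\cL(X,X^{-\alpha}).
\end{equation}
The difference of two solutions $u,v$ of \eqref{equ:abstract} solves \eqref{equ:linear} with
\begin{equation}\label{equ:secant}
B(t)=\int_0^1F'\big(su(t)+(1-s)v(t)\big)\,\mathrm ds.
\end{equation}

\begin{lemma}\label{lem:holo}
Let $B$ be holomorphic and bounded on a convex open set $D\subset\bb C$ containing a real point $t_0$. Every solution $w$ of \eqref{equ:linear} starting at $t_0$ extends holomorphically to $D\cap\{\Rea z>t_0\}$. For real $t\ge t_0$ and $z$ in $D$ with $\Rea z>t$,
\begin{equation}\label{equ:vertical}
\|w(z)\|\le C\exp\bigg(C\Big(\frac{|z-t|}{(\Rea z-t)^\alpha}\Big)^{\frac1{1-\alpha}}\bigg)\|w(t)\|.
\end{equation}
\end{lemma}

\begin{proof}
We solve the equation by Picard iteration along the segment from $t$ to $z$. Each iterate is holomorphic in $z$. Since $A$ is self-adjoint, $e^{-\zeta A}$ has norm at most $1$ on $X$ and at most $(\Rea\zeta)^{-\alpha}$ from $X^{-\alpha}$ to $X$. Hence $y(r)=\|w(t+r(z-t))\|$ satisfies
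\[
y(r)\le y(0)+C|z-t|(\Rea z-t)^{-\alpha}\int_0^r(r-r')^{-\alpha}y(r')\,\mathrm dr',\qquad0\le r\le1.
\]
Iterating this inequality gives the convergence of the iterates and \eqref{equ:vertical}. The extensions from different $t$ agree on the real axis, so they coincide.
\end{proof}

In particular, $U(t,s)$ is injective if $B$ is real analytic in a neighbourhood of $(s,t]$. By \eqref{equ:adjoint}, $U(t,s)^*$ is injective if $B$ is real analytic in a neighbourhood of $[s,t)$.

\begin{lemma}\label{lem:analytic}
Let $u$ be a solution of \eqref{equ:abstract} which is bounded on an interval $I$.
\begin{enumerate}[(i)]
\item $u$ is real analytic in the interior of $I$. It extends to a bounded holomorphic $X^{1-\alpha}$-valued function on a $\rho$-neighbourhood of $\{t\in I:t-1\in I\}$. The radius $\rho$ and the bound depend only on $\sup_I\|u\|$.
\item If $u(t)\to e$ in $X$ as $t\to\pm\infty$, then $u(t)\to e$ in $X^{1-\alpha}$.
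\item If this convergence is exponential, then $u$ extends to a bounded holomorphic $X$-valued function on a sector $\{|\arg(\pm z-t_0)|<\varphi\}$, for some $t_0$ and $\varphi>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The contraction argument for local existence can be run along all rays $|\arg z|\le\pi/4$. It gives a bounded holomorphic extension of $u(t+z)$ for $|\arg z|<\pi/4$ and $|z|<\rho_0$. Cauchy's estimates and the identity $Au=F(u)-u'$ then give (i).

A limit $e$ is a stationary state. Along the same rays, Gronwall's lemma gives
\[
\|u(t+z)-e\|\le Ce^{C|z|}\|u(t)-e\|,
\]
and the extension continues as long as the right-hand side is at most $1$. Thus $u'(t)\to0$, which proves (ii). If $\|u(t)-e\|\le Ce^{-c|t|}$, the extension exists for $|z|\le c'|t|$ when $|t|$ is large. The union of these truncated cones contains a sector.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $Z$ be a compact operator on $X$ with no eigenvalue of modulus in $[\varrho_1,\varrho_2]$, where $0<\varrho_1\le\varrho_2$. There are complementary projections $P,Q$, an equivalent norm $|\cdot|$ and $\delta>0$ such that, whenever $\|Z'-Z\|\le\delta$,
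\begin{align*}
|Qw|\le|Pw|\quad&\Longrightarrow\quad|QZ'w|\le|PZ'w|\ \text{ and }\ |PZ'w|\ge\varrho_2|Pw|,\\
|Qw|\ge|Pw|\quad&\Longrightarrow\quad|QZ'w|\le\varrho_1|Qw|.
\end{align*}
\end{lemma}

\begin{proof}
Let $P$ be the spectral projection for the eigenvalues of modulus larger than $\varrho_2$. Choose a norm in which $|ZPw|\ge(\varrho_2+\epsilon)|Pw|$ and $|ZQw|\le(\varrho_1-\epsilon)|Qw|$ for some $\epsilon>0$, and take $\delta$ small compared with $\epsilon$.
\end{proof}

\section{Lower bounds on the rate of decay}

We begin with a resolvent estimate on suitably chosen vertical lines.

\begin{lemma}\label{lem:resolvent}
Let $B_\infty\in\cL(X,X^{-\alpha})$ and $b=1+4\|B_\infty\|$. Let $n=n(\tau)$ be the number of indices $j$ with $|a_j-\tau|\le2b\tau^\alpha$. For every large $\tau$ there is $\tau'\in[\tau/2,2\tau]$ such that, for all $v\in X^{1-\alpha}$ and $\Rea z=\tau'$,
\begin{equation}\label{equ:resolvent}
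\|v\|\le R(\tau)\,\|(A-B_\infty-z)v\|_{-\alpha},\qquad R(\tau)=C\exp\big(Cn\log(n+2)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=b\tau^\alpha$. Let $\Pi$ be the projection onto the $n$ eigenvectors counted by $n(\tau)$, and set $\widetilde A=A+4\ell\Pi$. The spectrum of $\widetilde A$ is at distance at least $\ell$ from the strip $|\Rea z-\tau|\le\ell$. Treating $a_j\le2\tau$ and $a_j>2\tau$ separately, we find for large $\tau$ that the norm of $(\widetilde A-z)^{-1}:X^{-\alpha}\to X$ in this strip is at most $2/b$. It is at most $2/(64b)$ if also $|\Ima z|\ge64\ell$. By a Neumann series, $G(z)=(\widetilde A-B_\infty-z)^{-1}$ is holomorphic in the strip and obeys twice these bounds.

The norm of $\Pi:X\to X^{-\alpha}$ is at most $2\tau^{-\alpha}$. Therefore $4\ell G(z)\Pi$ has norm at most $32$ on $X$, and at most $1/2$ if $|\Ima z|\ge64\ell$. If $(A-B_\infty-z)v=g$, then
\[
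v=Gg+4\ell G\Pi v,\qquad(I-K)\Pi v=\Pi Gg,\qquad\text{where }K(z)=4\ell\,\Pi G(z)\Pi\ \text{ on }\Pi X.
\]
It remains to bound $(I-K)^{-1}$ on a vertical line. Its norm is at most $2$ for $|\Ima z|\ge64\ell$, and at most $33^n/|\det(I-K)|$ in general.

The function $D(\zeta)=\det(I-K(\tau+\ell\zeta))$ is holomorphic for $|\Rea\zeta|<1$. It satisfies $|D|\le33^n$ and $|D(64i)|\ge2^{-n}$. Map the strip conformally onto the unit disc, sending $64i$ to $0$. The rectangle $\mathcal R=\{|\Rea\zeta|\le1/2,\ |\Ima\zeta|\le64\}$ goes into a disc of radius $r<1$; fix $r'\in(r,1)$. By Jensen's formula, $D$ has at most $Cn$ zeros $\zeta_k$ in the preimage of the disc of radius $r'$. Divide $D$ by the corresponding Blaschke factors to obtain $D_1$, and apply Harnack's inequality to $n\log33-\log|D_1|\ge0$ in that disc. This gives
\[
|D(\zeta)|\ge e^{-Cn}\prod_k|\zeta-\zeta_k|,\qquad\zeta\in\mathcal R.
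\]
Choose $x\in[-1/2,1/2]$ at distance at least $c/(n+1)$ from all $\Rea\zeta_k$. Then $\tau'=\tau+\ell x$ has the required property.
\end{proof}

The next theorem is the core of the paper. No symmetry or smallness of $B_\infty$ is required.

\begin{theorem}\label{the:ucp}
Suppose that $B(t)\to B_\infty$ in $\cL(X,X^{-\alpha})$ as $t\to\infty$, and that one of the following holds:
\begin{enumerate}[(i)]
\item $p(1-\alpha)\ge1$;
\item $\|B(t)-B_\infty\|\le Ce^{-ct}$, and $B$ extends to a bounded holomorphic function on a sector around a half-line $(t_*,\infty)$.
\end{enumerate}
If a solution of \eqref{equ:linear} satisfies $\|w(t)\|=O(e^{-\tau t})$ for every $\tau>0$, then $w(t)=0$ for all large $t$.
\end{theorem}

\begin{proof}
\emph{Step 1: a weighted estimate.} Let $\tau$, $\tau'$ and $R=R(\tau)$ be as in Lemma~\ref{lem:resolvent}. Let $t_0$ be such that
\begin{equation}\label{equ:t0}
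R\,\|B(t)-B_\infty\|\le\tfrac12\qquad\text{for }t\ge t_0.
\end{equation}
Take a cut-off function $\chi$ which vanishes for $t\le t_0$ and equals $1$ for $t\ge t_0+1$. Then $v=\chi w$ solves
\[
v'+(A-B_\infty)v=g:=(B-B_\infty)v+\chi'w.
\]
The transform $\widehat v(z)=\int e^{zt}v(t)\,\mathrm dt$ exists for all $z$, and $(A-B_\infty-z)\widehat v=\widehat g$. Plancherel's theorem on the line $\Rea z=\tau'$, with \eqref{equ:resolvent} and \eqref{equ:t0}, gives
\[
\|e^{\tau't}v\|_{L^2(X)}\le\tfrac12\|e^{\tau't}v\|_{L^2(X)}+CRe^{\tau'(t_0+1)}.
\]
Since $\|w(t)\|\le C\|w\|_{L^2(t-1,t;X)}$, it follows that
\begin{equation}\label{equ:barrier}
\|w(t)\|\le CR\,e^{-\tau'(t-t_0-2)}\qquad\text{for }t\ge t_0+2,
\end{equation}
with $C$ independent of $\tau$ and $t_0$.

\emph{Step 2: case (i).} For large $\Lambda$, the interval $[\Lambda,2\Lambda]$ contains at least $c\Lambda^{1-\alpha}$ disjoint intervals of the form $[\tau-2b\tau^\alpha,\tau+2b\tau^\alpha]$. It contains at most $C\Lambda^{1/p}\le C\Lambda^{1-\alpha}$ eigenvalues. Hence $R(\tau)$ is bounded along a sequence $\tau\to\infty$, and $t_0$ can be kept fixed along it. Letting $\tau\to\infty$ in \eqref{equ:barrier}, we get $w(t)=0$ for $t>t_0+2$.

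\emph{Step 3: improved decay in case (ii).} We have $n(\tau)\le C\tau^{1/p}$, so $\log R(\tau)\le\tau^q$ for large $\tau$, where $q=1+1/p$. Thus \eqref{equ:t0} holds with $t_0=C\tau^q$. Given a large $t$, choose $\tau$ so that $t=2(t_0+2)$. Then \eqref{equ:barrier} yields
\begin{equation}\label{equ:improved}
\|w(t)\|\le C\exp\big(-ct^{1+1/q}\big).
\end{equation}

\emph{Step 4: the maximum principle in case (ii).} Fix $s\in(1,1+1/q)$. After a shift in time, $B$ and $w$ are holomorphic near a closed sector $\Sigma=\{|\arg z|\le\varphi\}$, on which $B$ is bounded, and we may assume $s\varphi<\pi/2$. The function $\log\cos$ is strictly concave and vanishes at $0$, so $\cos s\varphi<\cos^s\varphi$. We can therefore choose $\kappa$ with
\begin{equation}\label{equ:kappa}
0<\kappa<\cos\varphi,\qquad\kappa^s>\cos s\varphi.
\end{equation}
By \eqref{equ:vertical} with $t=\kappa|z|$,
\begin{equation}\label{equ:sector}
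\|w(z)\|\le Ce^{C|z|}\|w(\kappa|z|)\|,\qquad z\in\Sigma.
\end{equation}
For $a>0$, put $w_a(z)=e^{az^s}w(z)$ and $M(a)=\sup_{t\ge0}\|w_a(t)\|$. By \eqref{equ:improved} and \eqref{equ:sector}, $M(a)$ is finite and $w_a(z)\to0$ as $|z|\to\infty$ in $\Sigma$. On the boundary rays $z=re^{\pm i\varphi}$ with $r\ge1$, we obtain from \eqref{equ:sector} and \eqref{equ:kappa}
\[
\|w_a(z)\|\le C\exp\big(Cr-a(\kappa^s-\cos s\varphi)r^s\big)M(a)\le\tfrac12M(a),
\]
provided $a$ is large. For $|z|\le1$ we have $\|w_a(z)\|\le Ce^a$. The maximum principle in $\Sigma\cap\{|z|\ge1\}$ gives $M(a)\le\max\{M(a)/2,\,Ce^a\}$, that is, $M(a)\le Ce^a$. Hence $\|w(t)\|\le Ce^{a(1-t^s)}$ for all large $a$, and $w(t)=0$ for $t>1$.
\end{proof}

Step 4 has a counterpart in a strip, which does not require $B(t)$ to converge.

\begin{proposition}\label{pro:strip}
Let $B$ be holomorphic and bounded, with values in $\cL(X,X^{-1/2})$, on a half-strip around a half-line $(t_*,\infty)$. If a solution of \eqref{equ:linear} satisfies $\|w(t)\|=O(e^{-at^3})$ for every $a>0$, then $w(t)=0$ for all large $t$.
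\end{proposition}

\begin{proof}
After a shift in time we work with $z=x+iy$, where $x\ge0$ and $|y|\le\rho\le1$. By \eqref{equ:vertical} with $\alpha=1/2$,
\[
\|w(z)\|\le Ce^{C/\zeta}\|w(x-\zeta)\|\qquad\text{for }x\ge1,\ 0<\zeta\le1.
\]
Put $w_a(z)=e^{az^3}w(z)$ and $M(a)=\sup_{t\ge0}\|w_a(t)\|$. Then $w_a\to0$ as $x\to\infty$, and $\|w_a\|\le Ce^a$ for $x\le1$. On $|y|=\rho$ with $x\ge1$, we take $\zeta=\rho^2/(2x)$ and use $\Rea z^3=x^3-3x\rho^2$:
\[
\|w_a(z)\|\le C\exp\big(C/\zeta+3ax^2\zeta-3ax\rho^2\big)M(a)=C\exp\big(2Cx\rho^{-2}-\tfrac32ax\rho^2\big)M(a).
\]
This is at most $M(a)/2$ for large $a$. We conclude as in Step 4 above.
\end{proof}

\begin{theorem}\label{the:decay}
Let $u\ne v$ be solutions of \eqref{equ:abstract} which are bounded on $[0,\infty)$.
\begin{enumerate}[(i)]
\item If $\beta\le1/2$, then $\limsup_{t\to\infty}t^{-3}\log\|u(t)-v(t)\|>-\infty$.
\item Suppose that $u$ and $v$ converge to a stationary state $e$, and that either $p(1-\beta)\ge1$ or both converge exponentially. Then $A-F'(e)$ has an eigenvalue $\lambda$ such that
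\[
\lim_{t\to\infty}t^{-1}\log\|u(t)-v(t)\|=-\Rea\lambda.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The difference $w=u-v$ solves \eqref{equ:linear} with the coefficient \eqref{equ:secant}. It never vanishes, by Lemmas~\ref{lem:holo} and~\ref{lem:analytic}. Part (i) follows from Lemma~\ref{lem:analytic}(i), assumption \eqref{equ:assum} and Proposition~\ref{pro:strip}.

For (ii), Lemma~\ref{lem:analytic} allows us to apply Theorem~\ref{the:ucp}, with $\beta$ in place of $\alpha$ in the first case. Thus $w$ does not decay faster than every exponential. The operators $U(j+1,j)$ converge to the compact operator $Z=e^{-(A-F'(e))}$. Let $[\varrho_1,\varrho_2]$ be as in Lemma~\ref{lem:cone}. Either $w(j)$ eventually lies in the cone $|Qw|\le|Pw|$, and then $\|w(j)\|\ge c\varrho_2^j$, or it eventually lies outside, and then $\|w(j)\|\le C\varrho_1^j$. Since the nonzero eigenvalues of $Z$ are isolated, $\|w(j)\|^{1/j}$ converges. Its limit is positive, and it cannot lie in the interior of such an interval. Hence it is the modulus of an eigenvalue $e^{-\lambda}$ of $Z$.
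\end{proof}

\section{Lipschitz inertial forms}

\subsection{General theory}
In this section we assume that \eqref{equ:abstract} generates a semigroup $S(t)$ on $X$, that orbits of bounded sets are bounded, and that there is an absorbing ball $\cB_0$. Then $S(t)$ has a global attractor $\cA$. For a bounded set $\cB$, put
\[
\cK(\cB)=S(1)\,\overline{\textstyle\bigcup_{t\ge1}S(t)\cB}.
\]
This set is compact and positively invariant, and it contains $S(t)\cB$ for $t\ge2$. By Lemma~\ref{lem:analytic}, solutions starting in $\cK(\cB)$ are real analytic in a neighbourhood of $[0,\infty)$.

\begin{definition}\label{def:graph}
Let $\Omega>0$. A compact set $\cM\supset\cA$ is an \emph{inertial graph of rate $\Omega$} if
\begin{enumerate}
\item $S(t)\cM\subset\cM$ for all $t\ge0$;
\item there are $N$ and a $1$-Lipschitz map $\Phi:\Pi_NX\to(I-\Pi_N)X$ such that $u=\Pi_Nu+\Phi(\Pi_Nu)$ for all $u\in\cM$;
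\item for every bounded set $\cB\subset X$ there are $t_0$ and $C$ such that, for each $u_0\in\cB$, some $v_0\in\cM$ satisfies
\[
\|S(t+t_0)u_0-S(t)v_0\|\le Ce^{-\Omega t},\qquad t\ge0.
\]
\end{enumerate}
\end{definition}

The projection $\Pi_N$ is bi-Lipschitz on $\cM$. It conjugates $S(t)|_\cM$ to the flow, restricted to $\Pi_N\cM$, of the \emph{inertial form}
\begin{equation}\label{equ:form}
y'+Ay=\Pi_NF\big(y+\Phi(y)\big),\qquad y\in\Pi_NX,
\end{equation}
whose right-hand side is Lipschitz on bounded sets. In particular, $\cM$ is an exponential attractor.

We use two hypotheses. The first is a uniform version of gradient-like behaviour.
\begin{enumerate}
\item[(G)] For each $\cK=\cK(\cB)$ there is an integer $m_0$ with the following property. For every $\delta>0$ there is $T_\delta$ such that, for each solution $u:[0,\infty)\to\cK$, the half-line can be cut at no more than $m_0$ points into intervals $I$, each of which satisfies $|I|\le T_\delta$ or $\operatorname{diam}u(I)\le\delta$.
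\item[(N)] Either $p(1-\beta)\ge1$, or every solution which converges as $t\to\infty$, or as $t\to-\infty$, does so exponentially.
\end{enumerate}
Under (G), every solution in $\cK$ converges as $t\to\infty$, because the last interval is unbounded. A solution $u:(-\infty,0]\to\cK$ also converges as $t\to-\infty$. To see this, apply (G) to $u(\cdot-k)$ and let $k\to\infty$, passing to a subsequence along which each cutting point of $u$ is bounded below or tends to $-\infty$. This gives a half-line $(-\infty,t_1)$ whose image has diameter at most $\delta$.

\subsection{Uniform compactness of directions}
Fix $\cK=\cK(\cB)$. For $u_0,v_0\in\cK$, let $U(t,s)$ be the evolution operator with the coefficient \eqref{equ:secant}. These operators and their adjoints are injective. The operators $U(1,0)$ form a norm-compact family of compact operators. Consequently, if $Z$ ranges over this family and its adjoints, then:
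\begin{enumerate}
\item[(C1)] for each $c>0$, the directions of the vectors $Zw$ with $\|Zw\|\ge c\|w\|>0$ form a precompact set;
\item[(C2)] $\|Zw\|$ is bounded below when $w$ ranges over a compact set of unit vectors.
\end{enumerate}

\begin{proposition}\label{pro:compact}
Assume (G) and (N), and let $\cD$ be a compact set of unit vectors. Then the directions of
\[
U(T,0)\xi\quad\text{and}\quad U(T,0)^*\xi,\qquad u_0,v_0\in\cK,\quad T\ge0,\quad\xi\in\cD,
\]
form a precompact set.
\end{proposition}

\begin{proof}
Take sequences of pairs of solutions $(u_k,v_k)$, of times $T_k$, and of vectors $\xi_k\in\cD$. For $0\le t\le T_k$, put
\[
\pi_k(t)=(u_k,v_k)(t),\qquad w_k(t)=U_k(t,0)\xi_k
\]
in the first case, and
\[
\pi_k(t)=(u_k,v_k)(T_k-t),\qquad w_k(t)=U_k(T_k,T_k-t)^*\xi_k
\]
in the second. We use the maximum norm on pairs, and pass to subsequences freely.

Call a sequence $s_k\in[0,T_k]$ \emph{good} if the directions of $w_k(s_k)$ converge. We may assume that $s_k=0$ is good. If $s_k$ is good and $s_k'-s_k\ge0$ is bounded, then $s_k'$ is good along a subsequence, by continuity and injectivity. Suppose, for a contradiction, that no subsequence of $T_k$ is good.

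Let $s_k$ be good. Then $T_k-s_k\to\infty$. Locally uniformly on $[0,\infty)$, we have
\[
\pi_k(s_k+\cdot)\to\pi,\qquad w_k(s_k+\cdot)/\|w_k(s_k)\|\to w.
\]
Here $\pi$ is a pair of solutions in $\cK$, with time reversed in the second case, and $w$ is a nowhere vanishing solution of the corresponding linear or adjoint equation. By (G), $\pi(t)$ has a limit $\pi_\infty$. By (N) and Lemma~\ref{lem:analytic}, Theorem~\ref{the:ucp} applies to $w$, through \eqref{equ:adjoint} in the second case, and with $\beta$ in place of $\alpha$ if $p(1-\beta)\ge1$. Therefore $w(t)$ is not $O(\varrho^t)$ for some $\varrho>0$.

Let $Z$ be the time-one operator of the constant path $\pi_\infty$. After decreasing $\varrho$, we can apply Lemma~\ref{lem:cone} to $Z$ with $\varrho_1=\varrho_2=\varrho$. Choose $\delta>0$ so that its conclusion holds for the time-one operator of every path within distance $\delta$ of $\pi_\infty$. If $|Qw(j)|\ge|Pw(j)|$ held for all large integers $j$, then $w(t)$ would be $O(\varrho^t)$. Hence there is an integer $t_1$ with
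\[
|Qw(t_1)|<|Pw(t_1)|,\qquad\|\pi(t)-\pi_\infty\|\le\delta/4\quad\text{for }t\ge t_1.
\]
Let $s_k'$ be the first time after $s_k+t_1$ at which $\|\pi_k-\pi_\infty\|=\delta$, or $T_k$ if there is no such time. Then $s_k'-s_k\to\infty$. For large $k$, the vector $w_k(s_k+t_1)$ lies in the cone $|Qw|\le|Pw|$. By Lemma~\ref{lem:cone}, so does $w_k(s_k+j)$ for all integers $j\ge t_1$ with $s_k+j\le s_k'$, and the ratios of consecutive norms are bounded below. By (C1), the last of these times is good along a subsequence, and then so is $s_k'$. In particular $s_k'<T_k$ for large $k$, so that
\[
\operatorname{diam}\pi_k\big((s_k,s_k')\big)\ge\delta/2.
\]

Start from $s_k=0$ and repeat this step $2m_0+1$ times. We obtain $2m_0+1$ disjoint open intervals, whose lengths tend to infinity with $k$, and on each of which $\pi_k$ has diameter at least some $\delta_*>0$. Apply (G) to $u_k$ and $v_k$ with $\delta=\delta_*/2$. For large $k$, each of our intervals must contain a cutting point of $u_k$ or of $v_k$. There are at most $2m_0$ such points, which is a contradiction.
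\end{proof}

\subsection{Existence of an inertial graph}

\begin{theorem}\label{the:abstract}
Assume (G) and (N). For every $\Omega>0$, equation \eqref{equ:abstract} has an inertial graph $\cM$ of rate $\Omega$. The set $\cM\setminus\cA$ is a smooth finite-dimensional submanifold of $X$ with corners.
\end{theorem}

\begin{proof}
Let $\cK_0=\cK(\cB_0)$, which is a compact absorbing set, and let $R=\max_{\cK_0}\|u\|$. Let $\cB$ be the closed ball of radius $R+2$, and $\cK=\cK(\cB)$. For two solutions $u,v$ starting in $\cB$, we write $w=u-v$. Both solutions lie in $\cK$ for $t\ge2$.

\emph{Step 1: choice of constants.} By (C1), Proposition~\ref{pro:compact} and (C2), there is $c_1>0$ such that, for integers $j>i\ge2$,
\begin{equation}\label{equ:propagate}
\|w(i+1)\|\ge e^{-\Omega}\|w(i)\|\quad\Longrightarrow\quad\|w(j+1)\|\ge c_1\|w(j)\|.
\end{equation}
By (C1) and the adjoint part of Proposition~\ref{pro:compact}, there is a compact set $\cD_1$ of unit vectors such that, for $T\ge2$,
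\begin{equation}\label{equ:D1}
\|w(T+1)\|\ge c_1\|w(T)\|>0\quad\Longrightarrow\quad\text{the direction of }U(T+1,2)^*w(T+1)\text{ lies in }\cD_1.
\end{equation}
Put $r_n=n^{-1}+\max_{\cK_0}\|(I-\Pi_n)u\|$, which tends to $0$. We fix $n$ so large that $r_n\le1$ and
\begin{equation}\label{equ:n}
\|(I-\Pi_n)z\|<\|\Pi_nz\|\quad\text{for }z=U(2,0)^*\zeta,\quad\zeta\in\cD_1,\quad u_0\in\cK_0,\quad\|v_0-u_0\|\le2r_n.
\end{equation}
This is possible. Otherwise, a sequence of counterexamples with $n\to\infty$ would have a subsequence converging to $z=U(2,0)^*\zeta$ with $u_0=v_0\in\cK_0$. This limit is nonzero, because the coefficient is real analytic near $[0,2]$, and so \eqref{equ:n} would hold along the subsequence.

\emph{Step 2: a disc of initial data.} Along solutions starting in $\cB$, the coordinate $y_k=\langle u,\phi_k\rangle$ satisfies $|y_k'+a_ky_k|\le Ca_k^\alpha$. Fix $k>n$ with $Ca_k^{\alpha-1}\le1/(2n)$, and define
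\[
\Gamma=\big\{x+n^{-1}\phi_k:\ x\in\Pi_nX,\ \|x\|\le R+1\big\}\subset\cB,\qquad\cM=\cA\cup\bigcup_{t\ge2}S(t)\Gamma.
\]
We have $y_k'<0$ whenever $y_k=1/n$, and $|y_k|\le1/(2n)$ on $\cA$. Hence solutions starting in $\Gamma$ never return to $\Gamma$, and $\Gamma\cap\cA=\emptyset$. The set $\cM\subset\cK$ is compact and positively invariant.

\emph{Step 3: tracking.} Fix $u_0\in\cK_0$ and an integer $T\ge3$. Put $\xi=(I-\Pi_n)u_0-n^{-1}\phi_k$, so that $\|\xi\|\le r_n$ and $\Pi_n\xi=0$. For $q$ in the ball $D=\{q\in\Pi_nX:\|q\|\le r_n\}$, let $v_0=u_0-\xi-q\in\Gamma$. Denote the corresponding difference and evolution operator by $w_q$ and $U_q$, so that $w_q(0)=q+\xi$. We claim that for some $q\in D$,
\begin{equation}\label{equ:claim}
w_q\equiv0\qquad\text{or}\qquad\|w_q(T+1)\|<c_1\|w_q(T)\|.
\end{equation}
Suppose not, and put $z_q=U_q(T+1,0)^*w_q(T+1)$. This vector depends continuously on $q$, and
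\begin{equation}\label{equ:positive}
\langle z_q,q+\xi\rangle=\|w_q(T+1)\|^2>0.
\end{equation}
By \eqref{equ:D1} and \eqref{equ:n}, $\|(I-\Pi_n)z_q\|<\|\Pi_nz_q\|$. Brouwer's theorem gives a point $q\in D$ with $q=-r_n\Pi_nz_q/\|\Pi_nz_q\|$. At this point,
\[
\langle z_q,q+\xi\rangle\le-r_n\|\Pi_nz_q\|+r_n\|(I-\Pi_n)z_q\|<0,
\]
which contradicts \eqref{equ:positive}.

For $q$ as in \eqref{equ:claim}, property \eqref{equ:propagate} shows that $\|w_q(i+1)\|\le e^{-\Omega}\|w_q(i)\|$ for $2\le i<T$. Thus $\|w_q(t)\|\le Ce^{-\Omega t}$ on $[0,T]$, with $C$ independent of $u_0$ and $T$. Letting $T\to\infty$ and using the compactness of $\Gamma$, we find $v_0\in\Gamma$ with
\[
\|S(t)u_0-S(t)v_0\|\le Ce^{-\Omega t},\qquad t\ge0.
\]
Since $\cK_0$ is absorbing and $S(2)v_0\in\cM$, property (3) of Definition~\ref{def:graph} follows.

\emph{Step 4: the manifold.} Consider the smooth map $\Psi(t,x)=S(t)x$ on $[2,\infty)\times\Gamma$. By backward uniqueness and Step 2, it is injective and its image does not meet $\cA$. It is also an immersion. Indeed, let $v(t)=S(t)x$, and suppose that $DS(t)(x)\zeta+c\,v'(t)=0$ at one time, where $\zeta\in\Pi_nX$ and $c\in\bb R$. Both terms solve the linearised equation for $t>0$, so the identity holds for all $t>0$. Pairing it with $\phi_k$ and letting $t\to0$ gives $c\,y_k'(0)=0$. Hence $c=0$, and then $\zeta=0$. Since $S(t)\Gamma$ approaches $\cA$ as $t\to\infty$, the map $\Psi$ is an embedding onto $\cM\setminus\cA$.

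\emph{Step 5: the Lipschitz property.} We show that the directions of $x-y$, for distinct $x,y\in\cM$, form a precompact set.

Let $x,y\in\cA$, and let $w$ be the difference of the complete solutions through these points. Since $w$ is bounded and nonzero, there is $t<-1$ with $\|w(t+1)\|\ge\frac12\|w(t)\|$. By (C1) and Proposition~\ref{pro:compact}, the direction of $w(0)=x-y$ lies in a fixed compact set.

In all other cases, up to exchanging the points, we can write $x=S(t)x_0$ and $y=S(t)y_0$ with $t\ge0$, $x_0\in S(2)\Gamma$ and $y_0\in\cM$. By Proposition~\ref{pro:compact}, it suffices to treat $x_0-y_0$. Take a sequence of such pairs which converges in $\cM\times\cM$. If the two limits differ, the directions converge. If they agree, Step 4 shows that both points are images under $\Psi$ of sequences in the convex set $[2,\infty)\times\Gamma$ with a common limit. The directions then have a convergent subsequence, because $\Psi$ is an immersion of a finite-dimensional set.

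By precompactness, there is $N$ such that $\|(I-\Pi_N)(x-y)\|\le\|\Pi_N(x-y)\|$ for all $x,y\in\cM$. So $\cM$ is the graph of a $1$-Lipschitz map on $\Pi_N\cM$, which extends to $\Pi_NX$ by Kirszbraun's theorem.
\end{proof}

\section{The LLBar and convective CH-AC equations}

\subsection{Functional setting and uniform estimates}
We write \eqref{equ:llbar} in the form \eqref{equ:abstract}, with $X=\bb H^1$ and $A=\varepsilon(1-\Delta)^2$, where $\Delta$ is the Neumann Laplacian. Then $\Pi_n$ is the projection onto its first $n$ eigenfunctions, and
\[
X^{1/4}=\bb H^2_N,\qquad X^{-1/2}=\bb H^{-1},\qquad X^{-3/4}=(\bb H^2_N)^*.
\]

\begin{proposition}\label{pro:setting}
Assumption \eqref{equ:assum} holds with $p=4/d$, $\alpha=3/4$ and $\beta=1/2$. Solutions are global, orbits of bounded sets are bounded, and there is an absorbing ball in $\bb H^1$, uniformly for $\eta$ in bounded sets.
\end{proposition}

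\begin{proof}
The value of $p$ comes from Weyl's law. Up to linear terms of order at most two, $F(u)$ is the sum of
\[
-(\sigma-\varepsilon\Delta)g(u),\qquad\gamma u\times g(u),\qquad-\gamma\sum_i\partial_i(u\times\partial_iu),\qquad\eta\,\cT(u),
\]
where $g(u)=W'(u)-\Phi_{\rm d}(u)-h$ and derivatives are taken in the weak sense. For $u\in\bb H^1\subset\bb L^6$, we have $g(u)\in\bb L^2$, while $u\times g(u)$, $u\times\partial_iu$ and $\cT(u)$ lie in $\bb L^{3/2}$. Thus $F:X\to X^{-3/4}$ is a continuous polynomial. Now let $u\in\bb H^2_N\subset\bb L^\infty\cap\bb W^{1,6}$ and $w\in\bb H^1$. Then $g'(u)w\in\bb H^1$ and $u\times\partial_iw+w\times\partial_iu\in\bb L^2$, and the remaining terms of $F'(u)w$ lie in $\bb L^{3/2}\subset\bb H^{-1}$. This gives $\beta=1/2$.

For $t>0$, Lemma~\ref{lem:analytic} gives $u,\partial_tu\in\bb H^2_N$. Hence $H\in\bb L^2$, and the equation then gives $H\in\bb H^2_N$. This justifies the following computations. Put
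\[
Y=\|u\|_{\bb H^2}^2+\||u||\nabla u|\|_{\bb L^2}^2+\|u\|_{\bb L^4}^4.
\]
We have $W'(u)\cdot u\ge\kappa_2|u|^4-C|u|^2$, $W''(u)\ge(\kappa_2|u|^2-C)I$ and $|\cT(u)|\le C(1+|u|)(1+|u|+|\nabla u|)$. Testing the equation with $u$ and with $H$, and using Young's inequality, we obtain
\begin{align}
\ddt\|u\|_{\bb L^2}^2+cY&\le C,\label{equ:L2}\\
\ddt E(u)+\frac\sigma2\|H\|_{\bb L^2}^2+\varepsilon\|\nabla H\|_{\bb L^2}^2&\le C\eta^2(1+Y).\label{equ:energy}
\end{align}
By \eqref{equ:L2}, the norm $\|u\|_{\bb L^2}$ and the integral $\int_t^{t+1}Y$ are bounded, and for large $t$ they are bounded independently of $u_0$. Since $c\|u\|_{\bb H^1}^2-C\le E(u)\le C(1+Y)$, the uniform Gronwall lemma applied to \eqref{equ:energy} completes the proof.
\end{proof}

\subsection{Gradient-like structure}
We recall the {\L}ojasiewicz--Simon inequality \cite{Sim83,Chi03}, \cite[Section 11.2]{HJ15}. The functional $E$ is analytic on $\bb H^1$, and $E''(e):\bb H^1\to\bb H^{-1}$ is a Fredholm operator. Hence, for each critical point $e$, there is an exponent $\theta\in(0,1/2]$ such that
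\begin{equation}\label{equ:LS}
|E(u)-E(e)|^{1-\theta}\le C\|E'(u)\|_{\bb H^{-1}}\qquad\text{for }u\text{ near }e.
\end{equation}
One can take $\theta=1/2$ if $e$ is \emph{nondegenerate}, that is, if $E''(e)$ is invertible. The same holds in the Morse--Bott case, where the critical points near $e$ form a manifold with tangent space $\ker E''(e)$. The length estimate in the next proof follows Kurdyka~\cite{Kur98}.

\begin{lemma}\label{lem:gradient}
Let $\eta=0$. Then (G) holds. If $\theta=1/2$ at every critical point, then every convergent forward or backward solution converges exponentially.
\end{lemma}

\begin{proof}
The critical points in $\cK$ form a compact set, and by \eqref{equ:LS} the energy takes finitely many values $c_1,\dots,c_r$ on it. By compactness, there is $\theta\in(0,1/2]$ such that
\[
\|E'(u)\|_{\bb H^{-1}}\ge c\min_j|E(u)-c_j|^{1-\theta}\qquad\text{on }\cK.
\]
The equation gives $\|\partial_tu\|_{\bb H^{-1}}\le C\|H\|_{\bb H^1}$ on $\cK$. Therefore, by \eqref{equ:energy},
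\begin{equation}\label{equ:length}
-\ddt E(u)\ge c\|H\|_{\bb H^1}^2\ge c\,\|E'(u)\|_{\bb H^{-1}}\|\partial_tu\|_{\bb H^{-1}}.
\end{equation}
Given a small $\zeta>0$, cut the time axis at the at most $2r$ times when $E(u)$ crosses one of the values $c_j\pm\zeta$. On an interval where $|E(u)-c_j|\le\zeta$, \eqref{equ:length} gives $\int\|\partial_tu\|_{\bb H^{-1}}\,\mathrm dt\le C\zeta^\theta$. Since $\cK$ is bounded in $\bb H^2_N$, the image of this interval has small diameter in $\bb H^1$. On the other intervals $-\ddt E(u)\ge c\zeta^{2(1-\theta)}$, so their length is bounded in terms of $\zeta$. This proves (G).

If $u(t)\to e$ as $t\to\pm\infty$ and $\theta=1/2$, then $-\ddt E(u)\ge c|E(u)-E(e)|$ for large $|t|$. So $|E(u)-E(e)|$ decays exponentially. By \eqref{equ:length}, $\|u-e\|_{\bb H^{-1}}\le C|E(u)-E(e)|^{1/2}$, and we conclude by interpolation with the bound in $\bb H^2_N$.
\end{proof}

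The next lemma is a form of the stability of gradient-like systems under perturbation~\cite{CL09}.

\begin{lemma}\label{lem:currents}
The set of $h$ for which all critical points of $E$ are nondegenerate is open and dense in $\bb L^2$. For each such $h$ there is $\eta_0>0$ such that (G) and (N) hold for $|\eta|\le\eta_0$.
\end{lemma}

\begin{proof}
The map $u\mapsto-\Delta u+W'(u)-\Phi_{\rm d}(u)$ from $\bb H^2_N$ to $\bb L^2$ is smooth, proper and Fredholm of index zero. Its regular values form an open and dense set by the Sard--Smale theorem~\cite{Sma65}. For a regular value $h$ there are finitely many critical points $e_1,\dots,e_k$.

These points are hyperbolic for $\eta=0$. Indeed, with $L=E''(e_j)$, the linearised operator is $(\sigma-\varepsilon\Delta-\gamma e_j\times)L$. Suppose that $\phi$ is an eigenvector with a purely imaginary eigenvalue. Pairing the eigenvalue equation with $L\phi$ and taking real parts gives $\langle(\sigma-\varepsilon\Delta)L\phi,L\phi\rangle_{\bb L^2}=0$. Thus $L\phi=0$, and $\phi=0$.

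For small $\eta$, each $e_j$ continues to a stationary state $e_j^\eta$. Apply Lemma~\ref{lem:cone} to $u-e_j^\eta$, with $\varrho_1<1<\varrho_2$. We find $r>0$, independent of $\eta$, such that the balls $B(e_j,r)\subset\bb H^1$ are disjoint and every solution which stays in $B(e_j,r)$ on $[a,b]$ satisfies
\begin{equation}\label{equ:saddle}
\|u(t)-e_j^\eta\|_{\bb H^1}\le C\big(e^{-c(t-a)}+e^{-c(b-t)}\big),\qquad a\le t\le b.
\end{equation}

By Proposition~\ref{pro:setting} and Lemma~\ref{lem:analytic}, solutions with $|\eta|\le1$ enter a fixed bounded closed subset of $\bb H^2_N$, after a time which is uniform on bounded sets of data. From then on, $\|\partial_tu\|_{\bb H^1}\le C$. Let $r'<r/2$. On this set, $\|H\|_{\bb L^2}$ is bounded below outside the balls $B(e_j,r')$. By \eqref{equ:energy}, $\ddt E(u)\le-c(r')<0$ there, if $\eta$ is small. Crossing a shell $B(e_j,r)\setminus B(e_j,r/2)$ takes a time which is bounded below, so it lowers the energy by at least some $c_0>0$ independent of $r'$.

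Fix $r'$ so that $|E-E(e_j)|\le c_0/3$ on $B(e_j,r')$ for all $j$, and then fix $\eta_0$. Suppose that a solution leaves $B(e_j,r')$, and leaves $B(e_j,r)$ before returning. Within a bounded time it enters a ball $B(e_i,r')$, and necessarily $E(e_i)<E(e_j)$. This happens fewer than $k$ times. The time axis therefore splits into a bounded number of intervals, each of which has bounded length or is spent in a single ball $B(e_j,r)$. Estimate \eqref{equ:saddle} now gives (G). It also gives exponential convergence in both time directions, because the limit of a solution is a stationary state and so lies in some $B(e_j,r')$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{the:main}
Let $\sigma,\varepsilon>0$ and $\gamma\in\bb R$ be arbitrary, and let $\mathscr O$ be a smooth bounded domain. Assume one of the following:
\begin{enumerate}[(i)]
\item $d\le2$ and $\eta=0$;
\item $d=3$, $\eta=0$, and \eqref{equ:LS} holds with $\theta=1/2$ at every critical point of $E$;
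\item $d\le3$, $h$ belongs to the open and dense set of Lemma~\ref{lem:currents}, and $|\eta|\le\eta_0$.
\end{enumerate}
Then, for every $\Omega>0$, problem \eqref{equ:llbar} has an inertial graph $\cM\subset\bb H^1$ of rate $\Omega$, and $\cM\setminus\cA$ is a smooth finite-dimensional manifold with corners. In particular, the global attractor is a Lipschitz graph over finitely many eigenfunctions of the Neumann Laplacian. Up to an error $O(e^{-\Omega t})$, which is uniform on bounded sets of initial data, every solution is described by the Lipschitz system \eqref{equ:form}.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{the:abstract}, in the setting of Proposition~\ref{pro:setting}. Hypothesis (G) follows from Lemma~\ref{lem:gradient} in cases (i) and (ii), and from Lemma~\ref{lem:currents} in case (iii). In case (i), hypothesis (N) holds because $p(1-\beta)=2/d\ge1$. In the other two cases it is given by the same lemmas.
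\end{proof}

Our last result needs no condition on the currents or on the stationary states.

\begin{theorem}\label{the:rates}
Let $d\le3$ and $\eta\in\bb R$, and let $u\ne v$ be solutions of \eqref{equ:llbar}. Then
\[
\limsup_{t\to\infty}t^{-3}\log\|u(t)-v(t)\|_{\bb H^1}>-\infty.
\]
Suppose also that $u$ and $v$ converge to the same stationary state $e$, and that the convergence is exponential if $d=3$. Then $t^{-1}\log\|u(t)-v(t)\|_{\bb H^1}$ converges to $-\Rea\lambda$, for some eigenvalue $\lambda$ of $A-F'(e)$. In particular, no solution other than $e$ converges to $e$ faster than every exponential.
\end{theorem}

\begin{proof}
This follows from Theorem~\ref{the:decay} and Proposition~\ref{pro:setting}. For the last statement, take $v\equiv e$.
\end{proof}

\end{document}
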